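\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hg}{\hat{g}}
\newcommand{\hG}{\hat{G}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\Area}{Area}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Mixed commutator length and areas of polygons]{Mixed commutator length, the flux homomorphism and areas of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Kawasaki and Kimura.
The first is Bavard duality for invariant quasimorphisms, which we prove for every normal subgroup.
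The second says that, on a closed surface of higher genus, some Hamiltonian diffeomorphism has positive stable mixed commutator length and zero stable commutator length.
We deduce it, together with the fact that the flux homomorphism has no section, from the bound $\pi$ on the area of a hyperbolic triangle. This argument uses no quasimorphism.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, we reprove the two principal theorems of Kawasaki and Kimura \cite{KK} on the $(\hG,G)$-commutator length, and their application to the flux homomorphism.
The two proofs are independent, and neither uses a result of \cite{KK}.

\subsection{Invariant quasimorphisms and duality}
Let $G$ be a normal subgroup of a group $\hG$.
A function $\phi\colon G\to\RR$ is a \emph{quasimorphism} if its \emph{defect}
\[D(\phi)=\sup_{g,h\in G}|\phi(gh)-\phi(g)-\phi(h)|\]
is finite.
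We write $Q(G)^{\hG}$ for the space of quasimorphisms that are \emph{homogeneous} and \emph{$\hG$-invariant}, that is, $\phi(g^k)=k\phi(g)$ and $\phi(\hg g\hg^{-1})=\phi(g)$ for all $g\in G$, $k\in\ZZ$ and $\hg\in\hG$.

A \emph{mixed commutator} is an element $[\hg,g]=\hg g\hg^{-1}g^{-1}$ with $\hg\in\hG$ and $g\in G$.
These elements generate the subgroup $[\hG,G]$, and $\cl_{\hG,G}$ denotes the corresponding word length.
Its stabilization is $\scl_{\hG,G}(x)=\lim_{n\to\infty}\cl_{\hG,G}(x^n)/n$.
For $G=\hG$ this is the ordinary stable commutator length $\scl_{\hG}$.

\begin{thm}[{\cite[Theorem 1.3]{KK}, \cite{KKMM1}}]\label{thm:duality}
For every $x\in[\hG,G]$,
\[\scl_{\hG,G}(x)=\sup_{\phi\in Q(G)^{\hG},\ D(\phi)>0}\frac{|\phi(x)|}{2D(\phi)},\]
where an empty supremum is read as $0$.
\end{thm}

The case $G=\hG$ is due to Bavard \cite{Bav}.
Kawasaki and Kimura assumed $G=[\hG,G]$ and worked in a normed space of formal words with real exponents, whose properties they took from \cite{Ka}.
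Kawasaki, Kimura, Matsushita and Mimura \cite{KKMM1} removed the assumption by means of filling norms and labelled simplicial surfaces.

Like \cite{KK}, we follow the idea of Calegari and Zhuang \cite{CZ} that a group becomes abelian when commutator length is scaled down.
Our simplification is to apply the Hahn--Banach theorem directly to the abelian group of all sequences in $G$, modulo those of sublinear length.
No real exponents are needed. Since we allow the length to be infinite, the general case costs nothing extra.

\subsection{Comparison of commutator lengths on surfaces}
Let $\Sigma$ be a closed connected surface of genus $l\geq2$, oriented by a symplectic form $\omega$.
Let $\Symp_0(\Sigma,\omega)$ be the identity component of the group of symplectomorphisms, and $\Ham(\Sigma,\omega)$ the group of Hamiltonian diffeomorphisms.
We denote the flux homomorphism by
\[\Phi\colon\Symp_0(\Sigma,\omega)\to H^1(\Sigma;\RR),\]
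and the intersection form on its target by $\langle[\alpha],[\beta]\rangle=\int_\Sigma\alpha\wedge\beta$.

\begin{thm}[{\cite[Theorem 1.8]{KK}}]\label{thm:scl}
For $\hG=\Symp_0(\Sigma,\omega)$ and $G=\Ham(\Sigma,\omega)$, some $x\in G$ satisfies $\scl_{\hG,G}(x)>0$ and $\scl_{\hG}(x)=0$.
\end{thm}

We keep the element $x$ found in \cite{KK}. The difficulty lies in the lower bound.
In \cite{KK}, it comes from Py's Calabi quasimorphism $\mu_P$ \cite{Py}, so it depends on the construction of $\mu_P$, on its invariance, and on Py's computation of $\mu_P$ on annuli.
We replace all of this by the following inequality of Milnor--Wood type.

\begin{thm}\label{thm:ineq}
Set $K=\left(\int_\Sigma\omega\right)^2/(2l-2)$.
If $m\geq1$ and $f_i,g_i\in\Symp_0(\Sigma,\omega)$ satisfy $[f_1,g_1]\cdots[f_m,g_m]=\id$, then
\[\Bigl|\sum_{i=1}^m\langle\Phi(f_i),\Phi(g_i)\rangle\Bigr|\leq(2m-1)K.\]
\end{thm}

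The proof shows that the sum is, up to sign, the integral over $\Sigma$ of the areas of hyperbolic $4m$-gons.
The case $m=1$ gives the main theorem of \cite{KKMM2} and, with it, \cite[Corollary 1.9]{KK}.

\begin{cor}\label{cor:section}
If $f,g\in\Symp_0(\Sigma,\omega)$ commute, then $\langle\Phi(f),\Phi(g)\rangle=0$.
In particular, $\Phi$ has no section homomorphism.
\end{cor}

Two earlier results are close to Theorem \ref{thm:ineq}.
Kawasaki, Kimura, Maruyama, Matsushita and Mimura \cite[Theorem 1.2]{KKMMM} proved that $\mu_P([f,g])$ is within $D(\mu_P)$ of $\langle\Phi(f),\Phi(g)\rangle$.
This implies the inequality with $D(\mu_P)$ in place of $K$, so our contribution is the direct proof.
Kotschick and Morita \cite[Section 3]{KM} computed the transverse symplectic class of foliated $\Sigma$-bundles with holonomy in $\Symp_0(\Sigma,\omega)$, and our Lemma \ref{lem:area} can be viewed as an elementary counterpart of their formula.
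They also showed that $\Phi^*$ is not injective on cohomology in degree three, which already rules out a section.

Replacing paths by geodesics in order to bound areas is the straightening argument of Gromov and Thurston \cite{Gr}.
Averaging over the surface is the method of \cite{GG,Py,BM}, and the area between a path and its chord also underlies Shelukhin's quasimorphism \cite{Sh}.

\subsection{Organization of the paper}
Section \ref{sec:duality} contains the proof of Theorem \ref{thm:duality}.
In Section \ref{sec:symp}, we prove Theorem \ref{thm:ineq} and deduce Corollary \ref{cor:section} and Theorem \ref{thm:scl}.
The results of \cite{KK} on partial quasimorphisms, on homeomorphisms and on spaces of non-extendable quasimorphisms are not treated here.

\section{Bavard duality for mixed commutators}\label{sec:duality}

\subsection{Two standard lemmas}
Define $\nu\colon G\to[0,\infty]$ to be $\cl_{\hG,G}$ on $[\hG,G]$ and $\infty$ elsewhere.
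It is subadditive, and it is symmetric because $[\hg,g]^{-1}=[\hg^{-1},\hg g\hg^{-1}]$.
The first lemma goes back to \cite{Bav}.

\begin{lem}\label{lem:swap}
For $g,h\in G$ and $n\geq1$, we have $\nu\bigl((gh)^{2n}(g^{2n}h^{2n})^{-1}\bigr)\leq n$.
\end{lem}

\begin{proof}
We have $avb=[av,ba^{-1}]\,bva$, and a conjugate of a commutator is a commutator.
So interchanging two disjoint subwords of a word multiplies its value on the left by one commutator.
Interchanging the underlined subwords of
\[g^kh^k(gh)^2=g^k\,\underline{h^k}\,gh\,\underline{g}\,h\]
gives $g^{k+2}h^{k+2}$.
Doing this for $k=0,2,\dots,2n-2$ turns $(gh)^{2n}$ into $g^{2n}h^{2n}$.
\end{proof}

The second lemma is the Hahn--Banach theorem for abelian groups.

\begin{lem}\label{lem:HB}
Let $B$ be an abelian group and $p\colon B\to[0,\infty]$ a subadditive symmetric function with $p(0)=0$.
If $p(b_0)<\infty$, then there is a homomorphism $\Lambda\colon B\to\RR$ with $|\Lambda|\leq p$ and $\Lambda(b_0)=\lim_{k\to\infty}p(kb_0)/k$.
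\end{lem}

\begin{proof}
On the subgroup $B_0=\{p<\infty\}$, set $\|b\|=\lim_{k\to\infty}p(kb)/k\leq p(b)$.
This function is subadditive and $\|kb\|=|k|\|b\|$ for $k\in\ZZ$.
Hence it defines a seminorm on $B_0\otimes\mathbb{Q}$, whose Hausdorff completion is a real Banach space.
A norming functional for $b_0$ gives $\Lambda$ on $B_0$.
Since $\RR$ is divisible, $\Lambda$ extends to $B$, and the bound is vacuous outside $B_0$.
\end{proof}

\subsection{From sequences to quasimorphisms}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
Let $\phi\in Q(G)^{\hG}$.
Since $\phi(\hg g\hg^{-1})+\phi(g^{-1})=0$, we have $|\phi([\hg,g])|\leq D(\phi)$.
Thus $|\phi|\leq2kD(\phi)$ on products of $k$ mixed commutators.
Applying this to $x^n$ and letting $n\to\infty$, we get
\begin{equation}\label{eq:easy}
|\phi(x)|\leq2D(\phi)\scl_{\hG,G}(x).
\end{equation}

For the converse, consider the group $G^{\NN}$ of sequences $(g_n)_{n\geq1}$ with the subadditive symmetric function
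\[p\bigl((g_n)\bigr)=\limsup_{n\to\infty}\frac{\nu(g_n)}{n}\in[0,\infty].\]
The subgroup $\{p=0\}$ contains every commutator of $G^{\NN}$.
Hence it is normal, the quotient $B$ is abelian, and $p$ descends to $B$.
Write $B$ additively, and let $j(g)\in B$ be the class of $(g^{2n})_{n\geq1}$.
For $g,h\in G$, $\hg\in\hG$ and $k\in\ZZ$, we have
\begin{enumerate}
\item $j(g^k)=kj(g)$;
\item $j(\hg g\hg^{-1})=j(g)$, because $\nu([\hg,g^{2n}])\leq1$ for all $n$;
\item $p\bigl(j(gh)-j(g)-j(h)\bigr)\leq1$, by Lemma \ref{lem:swap};
\item $p(kj(x))=2|k|\scl_{\hG,G}(x)$, by the definition of $\scl_{\hG,G}$.
\end{enumerate}
Take $\Lambda$ from Lemma \ref{lem:HB} with $b_0=j(x)$, and set $\phi=\Lambda\circ j$.
By (1)--(3), $\phi\in Q(G)^{\hG}$ and $D(\phi)\leq1$.
By (4), $\phi(x)=2\scl_{\hG,G}(x)$.
If $\scl_{\hG,G}(x)>0$, then \eqref{eq:easy} forces $D(\phi)=1$, and $\phi$ attains the claimed supremum.
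If $\scl_{\hG,G}(x)=0$, then \eqref{eq:easy} alone proves the theorem.
\end{proof}

\section{Symplectomorphisms of surfaces}\label{sec:symp}

From now on, $\hG=\Symp_0(\Sigma,\omega)$ and $G=\Ham(\Sigma,\omega)$.
We use the following classical facts.
\begin{itemize}
\item Two area forms on $\Sigma$ with the same integral differ by a diffeomorphism \cite{Mo}.
\item The group $\hG$ is simply connected, so every smooth loop in it bounds a smooth disc (\cite{EE,Mo}; see \cite[Section 7.2]{P}).
\item The group $G$ is the kernel of $\Phi$ and is perfect \cite{Ban}. Perfectness serves only to ensure that $\scl_{\hG,G}$ is defined on all of $G$.
\end{itemize}
By the definition of the flux, a smooth path $\psi_t$ in $\hG$ with $\partial_t\psi_t=X_t\circ\psi_t$ satisfies
\begin{equation}\label{eq:flux}
\partial_t\Phi(\psi_t)=[\iota_{X_t}\omega].
\end{equation}

Rescaling $\omega$ by $c>0$ does not change the groups, and multiplies both sides of the inequality in Theorem \ref{thm:ineq} by $c^2$.
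So we may assume that $\int_\Sigma\omega=2\pi(2l-2)$.
By the first fact, $\omega$ is then the area form of a hyperbolic metric, and $K=2\pi\int_\Sigma\omega$.

\subsection{Areas of loops}
We measure signed areas in two spaces: the universal cover $\HH^2$ of $\Sigma$ with its area form, and $V=H^1(\Sigma;\RR)$ with the constant $2$-form $\langle\cdot,\cdot\rangle$.
In either space, the \emph{area} $\Area(c)$ of a piecewise smooth loop $c$ is the integral along $c$ of a primitive of the $2$-form.
By Stokes' theorem, it is also the integral of the $2$-form over any disc bounded by $c$.

The \emph{chord} of a path is the geodesic segment (in $V$, the straight segment) with the same endpoints.
Let $a(c)$ be the area of the loop that follows the path $c$ and returns along its chord.
Reversing $c$ changes the sign of $a(c)$.
If a loop $c$ is the concatenation of paths $c_1,\dots,c_k$, and $\Pi$ is the polygon formed by their chords, then
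\begin{equation}\label{eq:chord}
\Area(c)=\Area(\Pi)+a(c_1)+\dots+a(c_k).
\end{equation}
Both $\Area$ and $a$ are invariant under deck transformations of $\HH^2$ and translations of $V$.
In particular, lifting defines $\Area$ for contractible loops in $\Sigma$, and $a$ for all paths in $\Sigma$.

For a path $\gamma=\{\gamma_t\}$ in $\hG$ and $z\in\Sigma$, let $\gamma(z)$ denote the orbit $t\mapsto\gamma_t(z)$.

\begin{lem}\label{lem:area}
Let $\gamma$ be a smooth loop in $\hG$. Then its orbits are contractible, and
\[\int_\Sigma\Area(\gamma(z))\,\omega=\Area(\Phi\circ\gamma).\]
\end{lem}

\begin{proof}
Fill $\gamma$ by a smooth family $\psi=\psi_{s,t}\in\hG$, where $(s,t)$ runs over a disc $\Delta$.
Then $(s,t)\mapsto\psi_{s,t}(z)$ fills $\gamma(z)$, and $\Phi\circ\psi$ fills $\Phi\circ\gamma$.
Write $\partial_s\psi=X\circ\psi$ and $\partial_t\psi=Y\circ\psi$.
On a surface, $\omega(X,Y)\,\omega=\iota_X\omega\wedge\iota_Y\omega$.
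Since $\psi$ preserves $\omega$, this identity and \eqref{eq:flux} give, for each $(s,t)$,
\[\int_\Sigma\bigl(\omega(X,Y)\circ\psi\bigr)\,\omega=\int_\Sigma\iota_X\omega\wedge\iota_Y\omega=\langle\partial_s\Phi(\psi),\partial_t\Phi(\psi)\rangle.\]
Integrating over $\Delta$ yields the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Spell out the relation as $w_{4m}\cdots w_1=\id$, with letters $f_i^{\pm1}$ and $g_i^{\pm1}$, and set $q_j=w_j\cdots w_1$, so that $q_0=q_{4m}=\id$.
For each of the $2m$ symbols $h=f_i,g_i$, fix a smooth path $\eta_h$ in $\hG$ from $\id$ to $h$, constant near its ends.
Join $q_{j-1}$ to $q_j$ by $\eta_hq_{j-1}$ if the letter $w_j$ is $h$, and by the reverse of $\eta_hq_j$ if it is $h^{-1}$.
These $4m$ paths form a smooth loop $\gamma$.

Apply \eqref{eq:chord} to both sides of Lemma \ref{lem:area}.
Every $q\in\hG$ preserves $\omega$, and right multiplication by $q$ translates the flux by $\Phi(q)$.
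Hence the two numbers
\[\int_\Sigma a\bigl(\eta_h(q(z))\bigr)\,\omega\qquad\text{and}\qquad a\bigl(\Phi\circ(\eta_hq)\bigr)\]
do not depend on $q$. (The integrand is continuous in $z$.)
Each $\eta_h$ is used once forwards and once backwards, so the terms involving $a$ cancel in pairs on both sides.
What remains is
\begin{equation}\label{eq:polygon}
\int_\Sigma\Area(\Pi_z)\,\omega=\Area(\Pi).
\end{equation}
Here $\Pi_z$ is a closed geodesic $4m$-gon in $\HH^2$, inscribed in a lift of $\gamma(z)$, and $\Pi$ is the polygon in $V$ with vertices $\Phi(q_j)$.

The four letters of $[f_i,g_i]$ contribute to $\Pi$ the parallelogram with successive vertices
\[0,\quad-\Phi(g_i),\quad-\Phi(g_i)-\Phi(f_i),\quad-\Phi(f_i).\]
Thus $\Area(\Pi)=-\sum_i\langle\Phi(f_i),\Phi(g_i)\rangle$.
On the other hand, the diagonals from one vertex express $\Area(\Pi_z)$ as a sum of signed areas of $4m-2$ hyperbolic triangles, each less than $\pi$ in absolute value.
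By \eqref{eq:polygon},
\[|\Area(\Pi)|\leq(4m-2)\pi\int_\Sigma\omega=(2m-1)K.\qedhere\]
\end{proof}

\subsection{Applications to the flux and to $\scl$}

\begin{proof}[Proof of Corollary \ref{cor:section}]
Since $[f^n,g]=\id$, Theorem \ref{thm:ineq} gives $n|\langle\Phi(f),\Phi(g)\rangle|\leq K$ for all $n\geq1$.
This proves the first claim.
The image of a section would be abelian, so the intersection form would vanish on all of $V$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scl}]
Take a non-separating simple closed curve and an annular neighborhood of it with coordinates $(u,v)\in(-3\epsilon,3\epsilon)\times\RR/\ZZ$ in which $\omega=du\wedge dv$.
As the curve is non-separating, some closed $1$-form $\beta$ on $\Sigma$ is cohomologous to $dv$ on the annulus.
After adding an exact form, we may assume $\beta=dv$ on $\{|u|\leq2\epsilon\}$.
Let $\alpha=\rho(u)\,du$, extended by zero, where $\rho\geq0$ is smooth, is supported in $(0,\epsilon)$, and has integral $1$.

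Let $f,g\in\hG$ be the time-one maps of the vector fields $X,Y$ given by $\iota_X\omega=\alpha$ and $\iota_Y\omega=\epsilon\beta$, and set $x=[f,g]\in G$.
Then
\[\langle\Phi(f),\Phi(g)\rangle=\epsilon\int_\Sigma\alpha\wedge\beta=\epsilon.\]
The map $f$ is supported in $\{0<u<\epsilon\}$, where $g(u,v)=(u+\epsilon,v)$.
So $f$ and $gf^{-1}g^{-1}$ have disjoint supports and commute.
Hence $x^n=[f^n,g]$ for all $n$, and $\scl_{\hG}(x)=0$.

Now suppose that $x^n=[\hg_1,h_1]\cdots[\hg_k,h_k]$ with $\hg_i\in\hG$ and $h_i\in G$.
Then
\[[g,f^n][\hg_1,h_1]\cdots[\hg_k,h_k]=\id.\]
Since $\Phi(h_i)=0$, Theorem \ref{thm:ineq} gives $n\epsilon\leq(2k+1)K$.
Therefore $\scl_{\hG,G}(x)\geq\epsilon/(2K)>0$.
\end{proof}

\begin{remark}
A homogeneous quasimorphism on $\hG$ is bounded on commutators, so it vanishes at $x$.
By Theorems \ref{thm:duality} and \ref{thm:scl}, some $\phi\in Q(G)^{\hG}$ has $\phi(x)\neq0$, and this $\phi$ does not extend to a homogeneous quasimorphism on $\hG$.
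The same holds for $\mu_P$, by the argument of \cite{KK}.
Indeed, $x$ is generated, up to sign, by the Hamiltonian $F=\int_{u-\epsilon}^u\rho$, which has compact support in the annulus.
Py \cite{Py} proved that $\mu_P$ restricts to the Calabi homomorphism on every annulus, so $|\mu_P(x)|=\int_\Sigma F\omega=\epsilon\neq0$.
\end{remark}

\end{document}
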